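\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Sx}{\mathrm{S}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\U}{\mathtt{U}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\title[The regularity theorem on lattices]{A short proof of the regularity theorem for classical functionals on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C05, 33C45}
\keywords{Functional equation, regular functional, classical orthogonal polynomials, lattices, raising operator, Rodrigues formula}

\begin{abstract}
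The regularity criterion, the recurrence coefficients and the functional Rodrigues formula obtained by Castillo, Mbouna and Petronilho for the equation $\mathbf{D}(\phi\bu)=\mathbf{S}(\psi\bu)$ are derived from one identity of linear interpolation. The proof is self-contained and applies to all their lattices at once.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\PP:=\mathbb{C}[z]$, $\PP_n$ is the subspace of polynomials of degree at most $n$, and $\PP^*$ is the space of linear functionals on $\PP$. We write $\langle\bu,f\rangle$ for the value of $\bu\in\PP^*$ at $f$, and $\langle g\bu,f\rangle:=\langle\bu,gf\rangle$. The functional $\bu$ is \emph{regular} if it has a monic orthogonal polynomial sequence (OPS), that is, monic polynomials $P_n$ of degree $n$ with
\[
\langle\bu,P_nP_m\rangle=h_n\delta_{n,m}\,,\quad h_n\neq0\quad(n,m=0,1,\ldots)\,.
\]
Only two facts about a regular functional will be used (see \cite[Chapter I]{Chihara}). First, no polynomial of degree $n\geq0$ is orthogonal to all of $\PP_n$, as one sees by pairing it with $P_n$. Second, there are numbers $B_n$ such that
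\begin{equation}\label{ttrr}
P_{n+1}=(z-B_n)P_n-C_nP_{n-1}\,,\quad C_{n+1}=h_{n+1}/h_n\quad(n=0,1,\ldots)\,,
\end{equation}
where $P_{-1}:=0$.

Geronimus \cite{Geronimus} characterized the Hermite, Laguerre, Jacobi and Bessel functionals by a relation between moments that amounts to $(\phi\bu)'=\psi\bu$, where $\langle\bu',f\rangle:=-\langle\bu,f'\rangle$ and
\begin{equation}\label{pair}
\phi(z)=az^2+bz+c\,,\quad\psi(z)=dz+e\,.
\end{equation}
His conditions involve all the Hankel determinants of $\bu$. Marcell\'an and Petronilho \cite{MP} replaced them by conditions on the five coefficients in \eqref{pair}.

\begin{thmA}
Let $\bu\neq\mathbf{0}$ satisfy $(\phi\bu)'=\psi\bu$, with $(\phi,\psi)\neq(0,0)$. Then $\bu$ is regular if and only if
\[
na+d\neq0\,,\quad\phi\Big(-\frac{nb+e}{2na+d}\Big)\neq0\quad(n=0,1,\ldots)\,.
\]
\end{thmA}

On a lattice in the sense of \cite{NSU}, with divided difference $\D$ and average $\Sx$, the corresponding equation is
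\begin{equation}\label{GP}
\mathbf{D}(\phi\bu)=\mathbf{S}(\psi\bu)\,,
\end{equation}
studied by Foupouagnigni, Kenfack Nangho and Mboutngam \cite{FKM}. Castillo, Mbouna and Petronilho \cite[Theorems 4.1 and 4.2]{CMP} extended Theorem A to \eqref{GP}, and obtained closed formulas for $B_n$ and $C_n$ and a functional Rodrigues formula. Their result is Theorem~\ref{main} below. It is restated in \cite{CMPsurvey}, its proof is adapted to bi-lattices in \cite{CFM}, and it has recently been refined, in a setting that allows roots of unity and finite sequences, in \cite[Section 7]{Castillo}.\footnote{The comparison of proofs made here is with \cite{CMP}, whose statements are numbered as in the arXiv version. We have not been able to consult the full proofs in \cite{Castillo}.}

The proof in \cite{CMP} first develops a Leibniz formula for $\mathbf{D}^n(f\bu)$. A long induction, in which mixed terms $\mathbf{D}^i\mathbf{S}^j\bu^{[k]}$ are eliminated, then shows that the polynomials in the Rodrigues formula obey the stated recurrence. Sufficiency follows by Favard's theorem. Necessity takes a separate argument, which uses results of \cite{FKM}, and the case $q=1$ is only outlined.

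Our purpose is to give a much shorter proof. In terms of the operator $\A:=\phi\D+\psi\Sx$, equation \eqref{GP} says that $\bu$ vanishes on $\A\PP$. Linear interpolation between two neighbouring points of the lattice gives
\[
\D\A=\A_1\D+d\,,\qquad\langle\bu^{[1]},f\,\D g\rangle=\alpha\langle\bu,g\,\A f\rangle\,,
\]
where $\A_1$ and $\bu^{[1]}$ are the operator and the functional of the next level, and $\alpha$ is a constant of the lattice. Iterating the second relation gives the Rodrigues formula. That formula expresses $h_n$ through the single moment $\langle\bu^{[n]},1\rangle$, and so proves necessity and sufficiency together. The recurrence coefficients are then read off, rather than verified. No Leibniz formula, Favard theorem or limit $q\to1$ is needed.

The idea of obtaining orthogonality and norms from a lowering operator and its adjoint is classical. For the Askey--Wilson weight it is due to Kalnins and Miller \cite{KM}; see also \cite{CSM} for Rodrigues operators on lattices. The objects $\phi^{[k]}$, $\psi^{[k]}$, $\bu^{[k]}$, and the fact that they again satisfy \eqref{GP}, come from \cite{FKM}. The closed forms in Proposition~\ref{closed} are those of \cite{CMP}. Lemma~\ref{interp} is a rearrangement of two product formulas of \cite{MFN} (see \cite[Lemma 2.1]{CMP}), and the symmetry of $\A\D$, which is implicit in the second relation above, appears in \cite{Castillo,CG}. What we add is a way of running the Kalnins--Miller argument on an arbitrary solution of \eqref{GP}, with no weight and no regularity assumed, and a dimension count that proves admissibility. None of the results just mentioned is used without proof.

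Section~\ref{S2} fixes the notation and contains the interpolation identity. Section~\ref{S3} deals with the operator $\A$ and the Rodrigues formula. The theorem is stated and proved in Section~\ref{S4}, and Section~\ref{S5} illustrates it with the Askey--Wilson polynomials.

\section{Preliminaries on lattices}\label{S2}

\subsection{Notation and product rules}

Fix $q>0$ and complex constants $\cc_j$. The lattices considered are
\[
x(s):=\begin{cases}
\cc_1q^{-s}+\cc_2q^s+\cc_3\,,\quad(\cc_1,\cc_2)\neq(0,0)\,,&\text{if }q\neq1\,,\\
\cc_4s^2+\cc_5s+\cc_6&\text{if }q=1\,.
\end{cases}
\]
For $z=x(s)$ put $z_\pm:=x(s\pm\frac12)$ and
\[
\D f(z):=\frac{f(z_+)-f(z_-)}{z_+-z_-}\,,\quad\Sx f(z):=\frac{f(z_+)+f(z_-)}{2}\,.
\]
If $x$ is constant, it is understood that $\D f:=f'$ and $\Sx f:=f$. On functionals, $\langle\mathbf{D}\bu,f\rangle:=-\langle\bu,\D f\rangle$ and $\langle\mathbf{S}\bu,f\rangle:=\langle\bu,\Sx f\rangle$. Let
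\[
\alpha_n:=\frac{q^{n/2}+q^{-n/2}}{2}\,,\quad\gamma_n:=\frac{q^{n/2}-q^{-n/2}}{q^{1/2}-q^{-1/2}}\quad(\gamma_n:=n\text{ if }q=1)\,,
\]
and set $\alpha:=\alpha_1$, $\kappa:=\alpha^2-1$ and $\gamma_n!:=\gamma_1\cdots\gamma_n$. Empty products equal $1$. The addition formulas for $\cosh$ and $\sinh$ read
\begin{equation}\label{G}
G^n=\begin{pmatrix}\alpha_n&\kappa\gamma_n\\ \gamma_n&\alpha_n\end{pmatrix},\quad\text{where}\quad
G:=\begin{pmatrix}\alpha&\kappa\\1&\alpha\end{pmatrix},\quad\det G=1\,.
\end{equation}
We use the polynomials $\ell:=\Sx z$, $\U_1:=\Sx\ell-z$ and $\U_2:=\frac14(z_+-z_-)^2$. Explicitly,
\begin{align*}
\ell&=\cc_3+\alpha t\,,&\U_1&=\kappa t\,,&\U_2&=\kappa(t^2-4\cc_1\cc_2)&&(q\neq1)\,,\\
\ell&=z+\beta\,,&\U_1&=2\beta\,,&\U_2&=4\beta z+\delta&&(q=1)\,,
\end{align*}
where $t:=z-\cc_3$, $\beta:=\frac14\cc_4$ and $\delta:=\frac14\cc_5^2-\cc_4\cc_6$.

Multiplying out $f(z_\pm)=\Sx f\pm\frac12(z_+-z_-)\D f$ gives the product rules
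\begin{equation}\label{prod}
\D(fg)=\D f\,\Sx g+\Sx f\,\D g\,,\quad\Sx(fg)=\Sx f\,\Sx g+\U_2\,\D f\,\D g\,.
\end{equation}
By \eqref{prod} with $g=z$, \eqref{G} and induction, $\D$ and $\Sx$ act on $\PP$, and
\begin{equation}\label{lead}
\D z^n=\gamma_nz^{n-1}+\cdots\,,\quad\Sx z^n=\alpha_nz^n+\cdots\,.
\end{equation}
Since $\gamma_n\neq0$ for $n\geq1$, the operator $\D$ maps $\PP$ onto $\PP$. To compute $B_n$ we shall also need
\begin{equation}\label{sub}
\D^nt^{n+1}=\gamma_{n+1}!\,t\quad(q\neq1)\,,\qquad
\D^nz^{n+1}=(n+1)!\,\big(z+\tfrac13\beta n(n+2)\big)\quad(q=1)\,.
\end{equation}
For $q\neq1$, \eqref{prod} with $g=t$ shows by induction that $\Sx$ preserves parity in $t$ and $\D$ reverses it, so $\D^nt^{n+1}$ is odd in $t$. For $q=1$, the binomial expansion of $z_\pm^{n+1}=(\ell\pm\sqrt{\U_2})^{n+1}$ gives
\[
\D z^{n+1}=(n+1)\ell^n+\tbinom{n+1}{3}\ell^{n-2}\U_2+\cdots=(n+1)\big(z^n+\tfrac13\beta n(2n+1)z^{n-1}+\cdots\big)\,,
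\]
and \eqref{sub} follows by induction.

\subsection{An interpolation identity}

\begin{lemma}\label{interp}
Let $f,g\in\PP$ and $\widetilde g:=\Sx g-\ell\,\D g$. For $\T=\D$ and for $\T=\Sx$,
\begin{equation}\label{key}
g\,\T f=\T(\widetilde gf)+z\,\T(f\,\D g)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=x(s)$, and let $y$ be $z_+$ or $z_-$. The linear function $w\mapsto\widetilde g(y)+w\,\D g(y)$ interpolates $g$ at the two neighbours $y_\pm$ of $y$, and one of these is $z$. Hence
\[
g(z)f(y)=(\widetilde gf)(y)+z\,(f\,\D g)(y)\quad(y=z_\pm)\,.
\]
Take the divided difference and the mean of these two equalities. If $x$ is not constant, this gives \eqref{key} for infinitely many $z$, which suffices. If $x$ is constant, then $\widetilde g=g-zg'$ and \eqref{key} is immediate.
\end{proof}

\section{Raising operators and Rodrigues formula}\label{S3}

Let $\phi$ and $\psi$ be as in \eqref{pair}, and let $\bu\in\PP^*$. Starting from $\phi^{[0]}:=\phi$, $\psi^{[0]}:=\psi$ and $\bu^{[0]}:=\bu$, define, as in \cite{FKM},
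\begin{align}
\phi^{[k+1]}&:=\Sx\phi^{[k]}+\U_1\Sx\psi^{[k]}+\alpha\U_2\D\psi^{[k]}\,,\label{phik}\\
\psi^{[k+1]}&:=\D\phi^{[k]}+\alpha\Sx\psi^{[k]}+\U_1\D\psi^{[k]}\,,\label{psik}\\
\bu^{[k+1]}&:=\mathbf{D}\big(\U_2\psi^{[k]}\bu^{[k]}\big)-\mathbf{S}\big(\phi^{[k]}\bu^{[k]}\big)\,.\notag
\end{align}
We introduce the operators
\[
\A_k:=\phi^{[k]}\D+\psi^{[k]}\Sx\,,\quad\M_k:=\phi^{[k]}\Sx+\U_2\psi^{[k]}\D\,,
\]
and omit the index when $k=0$. Thus \eqref{GP} means that $\bu$ vanishes on $\A\PP$, and
\begin{equation}\label{uk}
\langle\bu^{[k+1]},f\rangle=-\langle\bu^{[k]},\M_kf\rangle\,.
\end{equation}
The product rules \eqref{prod} combine into
\begin{equation}\label{prodA}
\A(fg)=\A f\,\Sx g+\M f\,\D g\,.
\end{equation}

\subsection{The derived pairs}

Define $(a_n,d_n)^\top:=G^n(a,d)^\top$, that is,
\[
a_n=a\alpha_n+\kappa d\gamma_n\,,\quad d_n=a\gamma_n+d\alpha_n\,.
\]
The pair $(\phi,\psi)$ is \emph{admissible} if $d_n\neq0$ for all $n\geq0$.

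\begin{proposition}\label{closed}
If $q\neq1$, put $e_n:=\phi'(\cc_3)\gamma_n+\psi(\cc_3)\alpha_n$ and $b_n:=\phi'(\cc_3)\alpha_n+\kappa\psi(\cc_3)\gamma_n$. Then, with $t=z-\cc_3$,
\[
\psi^{[n]}=d_{2n}t+e_n\,,\quad\phi^{[n]}=a_{2n}(t^2-2\cc_1\cc_2)+b_nt+\phi(\cc_3)+2a\cc_1\cc_2\,.
\]
If $q=1$, put $e_n:=bn+e+2\beta dn^2$. Then
\begin{align*}
\psi^{[n]}&=d_{2n}(z+\beta n^2)+e_n\,,\\
\phi^{[n]}&=az^2+(b+6\beta nd_n)z+\phi(\beta n^2)+2\beta n\psi(\beta n^2)+\delta nd_n\,.
\end{align*}
In both cases,
\begin{equation}\label{leadA}
\A_kz^n=d_{n+2k}\,z^{n+1}+(\text{terms of degree at most }n)\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $q\neq1$ and $Y:=t^2-2\cc_1\cc_2$, so that $\Sx t=\alpha t$, $\Sx Y=\alpha_2Y$ and $\D Y=\gamma_2t$. The formulas are clear for $n=0$. If they hold for $n$, then \eqref{phik}--\eqref{psik} give
\begin{align*}
\phi^{[n+1]}&=(\alpha_2a_{2n}+\kappa\gamma_2d_{2n})Y+(\alpha b_n+\kappa e_n)t+\phi(\cc_3)+2a\cc_1\cc_2\,,\\
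\psi^{[n+1]}&=(\gamma_2a_{2n}+\alpha_2d_{2n})t+b_n+\alpha e_n\,.
\end{align*}
So $(a_{2n},d_{2n})^\top$ is multiplied by $G^2$ and $(b_n,e_n)^\top$ by $G$, as required.

Let $q=1$, so that $d_n=an+d$, $\D z^2=2(z+\beta)$ and $\Sx z^2=z^2+6\beta z+\beta^2+\delta$. By \eqref{phik}--\eqref{psik}, $\phi^{[n]}=az^2+\lambda_nz+\mu_n$ and $\psi^{[n]}=d_{2n}z+\nu_n$, where
\begin{gather*}
\lambda_{n+1}-\lambda_n=6\beta d_{2n+1}\,,\quad\nu_{n+1}-\nu_n=\lambda_n+\beta(2a+3d_{2n})\,,\\
\mu_{n+1}-\mu_n=\beta(\lambda_n+2\nu_n)+\beta^2(a+2d_{2n})+\delta d_{2n+1}\,.
\end{gather*}
Summing these in turn gives the stated values
\begin{gather*}
\lambda_n=b+6\beta nd_n\,,\quad\nu_n=e+bn+\beta n^2(2an+3d)\,,\\
\mu_n=c+\beta n(bn+2e)+\beta^2n^3(an+2d)+\delta nd_n\,.
\end{gather*}

Finally, by \eqref{lead} the coefficient of $z^{n+1}$ in $\A_kz^n$ is $\gamma_na_{2k}+\alpha_nd_{2k}$. This is $d_{n+2k}$, because $G^nG^{2k}=G^{n+2k}$.
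\end{proof}

\subsection{The Rodrigues formula}

In this subsection neither regularity nor admissibility is assumed.

\begin{lemma}\label{adjoint}
If $\bu$ satisfies \eqref{GP}, then, for each $k\geq0$, $\bu^{[k]}$ vanishes on $\A_k\PP$ and
\begin{equation}\label{adj}
\langle\bu^{[k+1]},f\,\D g\rangle=\alpha\,\langle\bu^{[k]},g\,\A_kf\rangle\quad(f,g\in\PP)\,.
\end{equation}
\end{lemma}

\begin{proof}
By induction, it is enough to prove \eqref{adj} for $k=0$ and to show that $\bu^{[1]}$ vanishes on $\A_1\PP$.

By \eqref{prodA}, $\M h=\A(zh)-\ell\,\A h$ for every $h\in\PP$. Since $\bu$ vanishes on $\A\PP$ and $\ell-\alpha z$ is constant, \eqref{uk} becomes
\[
\langle\bu^{[1]},h\rangle=\alpha\langle\bu,z\,\A h\rangle\,.
\]
By Lemma~\ref{interp}, $g\,\A f=\A(\widetilde gf)+z\,\A(f\,\D g)$. Applying $\bu$ and taking $h=f\,\D g$ proves \eqref{adj} for $k=0$.

Next, let $h:=\D g$, so that $\A g=(\phi+\ell\psi)h+\widetilde g\psi$. Lemma~\ref{interp} with $f=\psi$ gives $\D(\widetilde g\psi)=g\,\D\psi-z\,\D(\psi h)$. Therefore
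\begin{align*}
\D\A g-g\,\D\psi&=\D\big((\phi+\ell\psi)h\big)-z\,\D(\psi h)\\
&=\big(\Sx(\phi+\ell\psi)-z\,\Sx\psi\big)\D h+\big(\D(\phi+\ell\psi)-z\,\D\psi\big)\Sx h=\A_1h\,.
\end{align*}
The last step uses \eqref{prod}, $\D\ell=\alpha$ and $\Sx\ell-z=\U_1$ to identify the two coefficients with $\phi^{[1]}$ and $\psi^{[1]}$. Now apply $\bu^{[1]}$, and use \eqref{adj} on each term of the left-hand side. As $\A1=\psi$,
\[
\langle\bu^{[1]},\A_1\D g\rangle=\alpha\langle\bu,\A g\cdot\A1\rangle-\alpha\langle\bu,\psi\,\A g\rangle=0\,.
\]
Since $\D$ is onto, $\bu^{[1]}$ vanishes on $\A_1\PP$.
\end{proof}

\begin{theorem}[Rodrigues formula]\label{rodrigues}
Let $\bu$ satisfy \eqref{GP}, and put $R_0:=1$ and $R_n:=(-\alpha)^n\A_0\A_1\cdots\A_{n-1}1$. Then
\[
\mathbf{D}^n\bu^{[n]}=R_n\bu\quad(n=0,1,\ldots)\,.
\]
Moreover, $R_n\in\PP_n$, and its coefficient of $z^n$ is $(-\alpha)^n\prod_{j=1}^nd_{n+j-2}$.
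\end{theorem}

\begin{proof}
Relation \eqref{adj} says that $\mathbf{D}\big(f\bu^{[k+1]}\big)=-\alpha(\A_kf)\bu^{[k]}$. Apply it for $k=n-1,\ldots,0$, starting from $f=1$. At step $k$ the operator $\A_k$ acts on $\PP_{n-1-k}$, and by \eqref{leadA} it contributes the factor $d_{n+k-1}$.
\end{proof}

\subsection{Admissibility}

\begin{lemma}\label{admissible}
If $\bu$ is regular and satisfies \eqref{GP} with $(\phi,\psi)\neq(0,0)$, then $(\phi,\psi)$ is admissible.
\end{lemma}

\begin{proof}
Suppose that $d_n=0$. By \eqref{leadA}, $\A$ maps $\PP_n$ into itself. The image does not contain $1$, because $\langle\bu,1\rangle\neq0$. Hence $\A f=0$ for some monic $f$, of degree $m$ say. By \eqref{prodA},
\[
\langle\bu,\M f\,\D g\rangle=\langle\bu,\A(fg)\rangle=0\quad(g\in\PP)\,.
\]
Since $\D$ is onto and $\bu$ is regular, $\M f=0$. Now $\A f=\M f=0$ is a homogeneous linear system for $(\phi,\psi)$, whose determinant is, up to sign, $(\Sx f)^2-\U_2(\D f)^2$. The coefficient of $z^{2m}$ in this polynomial is $\alpha_m^2-\kappa\gamma_m^2=\det G^m=1$. Hence $\phi=\psi=0$, a contradiction.
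\end{proof}

\section{Main result: regularity and recurrence coefficients}\label{S4}

We keep the notation of Proposition~\ref{closed}. When $d_{2n}\neq0$, the zero of $\psi^{[n]}$ is
\[
\xi_n:=\cc_3-\frac{e_n}{d_{2n}}\quad(q\neq1)\,,\qquad\xi_n:=-\beta n^2-\frac{e_n}{d_{2n}}\quad(q=1)\,.
\]
For $n=0$, the quotient $d_{n-1}/d_{2n-1}$ is read as $1$, and $\gamma_ne_{n-1}/d_{2n-2}$ as $0$.

\begin{theorem}[Castillo, Mbouna and Petronilho]\label{main}
On any of the lattices of Section~\ref{S2}, let $\bu\in\PP^*\setminus\{\mathbf{0}\}$ satisfy \eqref{GP}, with $\phi\in\PP_2$ and $\psi\in\PP_1$ not both zero. Then $\bu$ is regular if and only if
\begin{equation}\label{reg}
d_n\neq0\,,\quad\phi^{[n]}(\xi_n)\neq0\quad(n=0,1,\ldots)\,,
\end{equation}
or equivalently, $(\phi,\psi)$ is admissible and no $\psi^{[n]}$ divides the corresponding $\phi^{[n]}$. In that case the monic OPS of $\bu$ satisfies \eqref{ttrr} with
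\begin{align}
B_n&=\frac{\gamma_ne_{n-1}}{d_{2n-2}}-\frac{\gamma_{n+1}e_n}{d_{2n}}+
\begin{cases}\cc_3&\text{if }q\neq1\,,\\-2\beta n(n-1)&\text{if }q=1\,,\end{cases}\label{Bn}\\
C_{n+1}&=-\frac{\gamma_{n+1}d_{n-1}}{d_{2n-1}d_{2n+1}}\,\phi^{[n]}(\xi_n)\,,\label{Cn}
\end{align}
and
\begin{equation}\label{rod}
P_n\bu=k_n\mathbf{D}^n\bu^{[n]}\,,\quad k_n:=(-\alpha)^{-n}\prod_{j=1}^nd_{n+j-2}^{-1}\quad(n=0,1,\ldots)\,.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{admissible}, both sides of the equivalence imply that $(\phi,\psi)$ is admissible, so we assume this. By Theorem~\ref{rodrigues}, $P_n:=k_nR_n$ is monic of degree $n$ and satisfies \eqref{rod}, that is,
\begin{equation}\label{weak}
\langle\bu,P_ng\rangle=(-1)^nk_n\langle\bu^{[n]},\D^ng\rangle\quad(g\in\PP)\,.
\end{equation}
Hence $P_n$ is orthogonal to all polynomials of lower degree, and
\begin{equation}\label{hn}
h_n:=\langle\bu,P_n^2\rangle=(-1)^nk_n\gamma_n!\,m_n\,,\quad\text{where}\quad m_n:=\langle\bu^{[n]},1\rangle\,.
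\end{equation}
If no $m_n$ vanishes, $(P_n)_{n\geq0}$ is the monic OPS of $\bu$. If $m_n=0$, then $P_n$ is orthogonal to $\PP_n$, and $\bu$ is not regular. Moreover $m_0\neq0$, since otherwise $\bu$ would vanish on the basis $(P_n)_{n\geq0}$.

We now compute $m_{n+1}$. The functional $\bu^{[n]}$ vanishes on $\A_n1=\psi^{[n]}=d_{2n}(z-\xi_n)$, so
\begin{equation}\label{mean}
\langle\bu^{[n]},f\rangle=m_nf(\xi_n)\quad(f\in\PP_1)\,.
\end{equation}
Put $v_n:=\langle\bu^{[n]},(z-\xi_n)^2\rangle$. Taking $f=1$ and $g=z-\xi_n$ in \eqref{adj} gives $m_{n+1}=\alpha d_{2n}v_n$. Taking $f=1$ in \eqref{uk} and expanding $\phi^{[n]}$ about $\xi_n$ gives
\[
m_{n+1}=-\langle\bu^{[n]},\phi^{[n]}\rangle=-\phi^{[n]}(\xi_n)m_n-a_{2n}v_n\,.
\]
Since $a_{2n}+\alpha d_{2n}=d_{2n+1}$, eliminating $v_n$ yields
\begin{equation}\label{mn}
m_{n+1}=-\frac{\alpha d_{2n}}{d_{2n+1}}\,\phi^{[n]}(\xi_n)\,m_n\,.
\end{equation}
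So all the $m_n$ are nonzero if and only if all the $\phi^{[n]}(\xi_n)$ are. This proves the criterion \eqref{reg}.

Assume now that \eqref{reg} holds. As $k_{n+1}/k_n=-d_{n-1}/(\alpha d_{2n-1}d_{2n})$, formula \eqref{Cn} for $C_{n+1}=h_{n+1}/h_n$ follows from \eqref{hn} and \eqref{mn}. To find $B_n$, take $g=P_{n+1}$ in \eqref{weak}. The left-hand side is zero, so \eqref{mean} gives
\[
(\D^nP_{n+1})(\xi_n)=0\,.
\]
If $q\neq1$, write $P_n=t^n+p_nt^{n-1}+\cdots$, with $p_0:=0$. By \eqref{sub}, $\D^nP_{n+1}=\gamma_n!\,(\gamma_{n+1}t+p_{n+1})$, whence $p_{n+1}=\gamma_{n+1}e_n/d_{2n}$. By \eqref{ttrr}, $B_n=\cc_3+p_n-p_{n+1}$. If $q=1$, write $P_n=z^n+p_nz^{n-1}+\cdots$. In the same way,
\[
p_{n+1}=-(n+1)\big(\xi_n+\tfrac13\beta n(n+2)\big)=\frac{(n+1)e_n}{d_{2n}}+\tfrac23\beta(n+1)n(n-1)\,,
\]
and $B_n=p_n-p_{n+1}$. In both cases we obtain \eqref{Bn}.
\end{proof}

\begin{remark}
The cases $q\neq1$ and $q=1$ are Theorems 4.1 and 4.2 of \cite{CMP}, respectively, and a constant lattice gives Theorem A. The hypothesis $q>0$ served only to ensure that $\alpha\neq0$ and $\gamma_n\neq0$ for $n\geq1$. So the same proof covers every complex $q\neq0$ that is not a root of unity, once $\log q$ is fixed (cf. \cite{Castillo}).
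\end{remark}

\begin{remark}
It is shown in \cite[Theorem 3.1]{CMP} that, for an admissible pair, the polynomials $k_nR_n$ obey the recurrence with coefficients \eqref{Bn}--\eqref{Cn} even if $\bu$ is not regular. This also follows from Theorem~\ref{main}. Let the constant term $c$ of $\phi$ vary. By \eqref{leadA}, $\A\PP$ has codimension one, so \eqref{GP} has a nonzero solution for every $c$. Since $d_n$, $\xi_n$ and $\phi^{[n]}-c$ do not depend on $c$, this solution is regular for all but countably many $c$. The recurrence is a polynomial identity in $c$, so it holds for all $c$.
\end{remark}

\section{An example: the Askey--Wilson polynomials}\label{S5}

We close by making the link with \cite{KM} explicit. Let $z=\frac12(w+w^{-1})$, with $w=q^s$ and $q\neq1$. Let $E_1,\ldots,E_4$ be the elementary symmetric functions of $\tau_1,\ldots,\tau_4\in\mathbb{C}$, and take
\begin{align*}
\phi(z)&=(1+E_4)(2z^2-1)-(E_1+E_3)z+E_2\,,\\
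\psi(z)&=\frac{2q^{1/2}}{q-1}\big(2(E_4-1)z+E_1-E_3\big)\,.
\end{align*}
Then
\[
\A f(z)=\frac{\sigma(w)f(z_+)-\sigma(w^{-1})f(z_-)}{z_+-z_-}\,,\quad\sigma(w):=w^{-2}\prod_{j=1}^4(1-\tau_jw)\,,
\]
which is a multiple of the Askey--Wilson raising operator. By Proposition~\ref{closed}, $(\phi^{[n]},\psi^{[n]})$ is $q^{-n}$ times the pair with parameters $q^{n/2}\tau_j$. It is therefore enough to evaluate $\phi$ at the zero of $\psi$, and we find
\[
d_n=\frac{4q^{(1-n)/2}}{1-q}\,(1-E_4q^n)\,,\quad
\phi^{[n]}(\xi_n)=-\frac{\prod_{i<j}(1-\tau_i\tau_jq^n)}{q^n(1-E_4q^{2n})^2}\,.
\]
Thus a nonzero solution of \eqref{GP} is regular exactly when none of the numbers $E_4q^n$ and $\tau_i\tau_jq^n$ ($i<j$, $n\geq0$) equals $1$, in agreement with \cite[Section 5]{CMP}.

\begin{thebibliography}{99}

\bibitem{Castillo}
K. Castillo, \emph{Half-step-invariant sets, admissible maps, and classical orthogonal polynomials}, arXiv:2605.27542 (2026).

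\bibitem{CFM}
K. Castillo, G. Filipuk and D. Mbouna, \emph{On classical orthogonal polynomials on bi-lattices}, arXiv:2311.05636 (2023).

\bibitem{CG}
K. Castillo and G. Gordillo-N\'u\~nez, \emph{The manufacture of examples II: the ``para-classical'' orthogonal polynomials}, arXiv:2610.16704 (2026).

\bibitem{CMP}
K. Castillo, D. Mbouna and J. Petronilho, \emph{On the functional equation for classical orthogonal polynomials on lattices}, J. Math. Anal. Appl. 515 (2022), 126390; arXiv:2102.00033.

\bibitem{CMPsurvey}
K. Castillo, D. Mbouna and J. Petronilho, \emph{On classical orthogonal polynomials on lattices and some characterization theorems}, arXiv:2209.04615 (2022).

\bibitem{Chihara}
T. S. Chihara, \emph{An Introduction to Orthogonal Polynomials}, Gordon and Breach, New York, 1978.

\bibitem{CSM}
R. S. Costas-Santos and F. Marcell\'an, \emph{$q$-Classical orthogonal polynomials: a general difference calculus approach}, arXiv:math/0612097 (2006).

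\bibitem{FKM}
M. Foupouagnigni, M. Kenfack Nangho and S. Mboutngam, \emph{Characterization theorem for classical orthogonal polynomials on non-uniform lattices: the functional approach}, Integral Transforms Spec. Funct. 22 (2011), 739--758.

\bibitem{Geronimus}
Ya. L. Geronimus, \emph{On polynomials orthogonal with respect to numerical sequences and on Hahn's theorem} (in Russian), Izv. Akad. Nauk SSSR Ser. Mat. 4 (1940), 215--228.

\bibitem{KM}
E. G. Kalnins and W. Miller, Jr., \emph{Symmetry techniques for $q$-series: Askey--Wilson polynomials}, Rocky Mountain J. Math. 19 (1989), 223--230.

\bibitem{MP}
F. Marcell\'an and J. Petronilho, \emph{On the solution of some distributional differential equations: existence and characterizations of the classical moment functionals}, Integral Transforms Spec. Funct. 2 (1994), 185--218.

\bibitem{MFN}
S. Mboutngam, M. Foupouagnigni and P. Njionou Sadjang, \emph{On the modifications of semi-classical orthogonal polynomials on nonuniform lattices}, J. Math. Anal. Appl. 445 (2017), 819--836.

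\bibitem{NSU}
A. F. Nikiforov, S. K. Suslov and V. B. Uvarov, \emph{Classical Orthogonal Polynomials of a Discrete Variable}, Springer, Berlin, 1991.

\end{thebibliography}

\end{document}
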